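# Sharp threshold and exact multiplicity for increasing solutions of a $p$-Laplacian Neumann problem

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $B_R\subset\mathbb R^N$ be the ball of radius $R$, with $N\ge1$, and let $q>p>1$. Consider
$$-\Delta_pu+u^{p-1}=u^{q-1},\quad u>0\ \text{ in }B_R,\qquad \partial_\nu u=0\ \text{ on }\partial B_R .$$
An *increasing solution* is a nonconstant, radial, radially nondecreasing solution. Let $\#(q,R)$ be the number of increasing solutions.

### Previous work

Let $1<p<2$.

- Boscaggin, Colasuonno and Noris [3] proved $\#\ge2$ for large $R$.
- Colasuonno, Noris and Verzini [1] proved $\#\ge2$ for large $q$. They found a Nehari minimizer $u_q$, which has a nonconstant limit as $q\to\infty$, and a solution $v_q$ of higher energy.
- Colasuonno and Noris [2] proved $v_q\to1$, and reported numerical evidence that the high-energy solution is unique.
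- For $N=1$, Liu, Liu and Tian [4] recently proved that the period function has exactly one critical point (see also [5]). Hence $\#$ equals $0$, $1$ or $2$ according as $R$ is below, at or above a critical length.

For $N\ge2$ the energy of the radial equation is not conserved, and I know of no earlier upper bound for $\#$.

For $p\ge2$, an increasing solution exists in every ball if $q>p>2$ [7, 3], and if $p=2$ and $q>2+\lambda_2^{\rm rad}$ [6]. Here $\lambda_2^{\rm rad}$ is the first positive radial Neumann eigenvalue of $B_R$. Uniqueness is known for $N=1$ [9, 10], and for the least-energy increasing solution when $p=2$ and $q$ is large [8].

### New results

Put $p'=p/(p-1)$ and $p_c=2N/(N+2)$.

**Theorem 1.** *Let $N\ge1$ and $1<p<2$.*

**(a) Sharp threshold.** *For each $R>0$ there is $q_*>p+p'N^{1/(p-1)}R^{-p'}$ such that*
$$\#=0\ \text{ if }p<q<q_*,\qquad \#\ge1\ \text{ if }q=q_*,\qquad \#\ge2\ \text{ if }q>q_*.$$
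*The number $q_*$ is continuous and strictly decreasing in $R$.*

**(b) Exact multiplicity.** *Let $q_0>p$ satisfy $p+q_0\ge3$. There is $\Lambda=\Lambda(N,p,q_0)$ such that*
$$\#(q,R)=2\qquad\text{whenever }q\ge q_0\text{ and }(q-p)R^{p'}\ge\Lambda .$$
*In particular, for large $q$ the solutions $u_q,v_q$ of [1] are the only increasing solutions.*

**(c) Rates.** *Fix $R$. For large $q$, let $v_q$ be the increasing solution with the larger value at the origin. Then $\|v_q-1\|_\infty=O(1/q)$, so this is the solution $v_q$ of [1]. Moreover, as $q\to\infty$,*
$$1-v_q(0)\ \begin{cases}\sim(\tau_0/R)^{p/(2-p)}\,q^{-1/(2-p)}&\text{if }p>p_c,\\ =o(1/q)&\text{if }p=p_c,\\ \asymp 1/q&\text{if }p<p_c.\end{cases}$$
*Here $\tau_0$ is the first positive critical point of the radial solution of $-\Delta_pU=U$, $U(0)=1$.*

For $p\ge2$, and for $p$ slightly below $2$, we can count the solutions for every $q$.

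**Theorem 2.**

**(a)** *Let $N\ge1$. If $q>p>2$, then $\#=1$. If $p=2$, then $\#=1$ for $q>2+\lambda_2^{\rm rad}$ and $\#=0$ otherwise.*

**(b)** *For $N\ge2$ and $R>0$ there is $p_0<2$ such that, for $p_0<p<2$, the number $\#$ equals $0$, $1$ or $2$ according as $q<q_*$, $q=q_*$ or $q>q_*$.*

The one-dimensional count of [4] fails in higher dimensions, and the constant $3$ in Theorem 1(b) cannot be lowered.

**Theorem 3.** *Let $N\in\{3,4,5\}$ and $p_c<q<3-p_c$. If $p>p_c$ is close enough to $p_c$, then $\#(q,R)\ge4$ for all large $R$.*

One case is left open. For $N\ge2$, fixed $R$, and $p<2$ not close to $2$, there may be a bounded interval of exponents above $q_*$ on which I prove only $\#\ge2$.

**Methods and credit.** We use shooting, as in [3]. The main tool is the family of identities (8), which is related in spirit to Schaaf's criterion for period functions [13]. Section 5 adapts the scaling and Pohozaev arguments of Kwong [11] and Ouyang–Shi [12]. Theorem 3 uses a nonlinearity that is subcritical near zero and supercritical further out, a mechanism studied by Bamón, Flores and del Pino [14]. Apart from standard ODE theory, the only result used without proof is existence for $q>p>2$, in Theorem 2(a).

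## 2. The time map

Set
$$n=N-1,\quad \beta=\frac1{p-1},\quad \kappa=\beta+1=p\beta=p',\quad m=q-p,\quad \varepsilon=\frac1m .$$
Use the variables $r=m^{1/\kappa}|x|$, $u=e^{\varepsilon y}$, $z=e^y$ and $w=(y')^{p-1}$. The radial initial value problem becomes
$$y'=w^\beta,\qquad w'=1-z-\frac nr w-\frac\varepsilon\beta w^\kappa,\qquad y(0)=-a<0,\quad w(0)=0. \tag{1}$$
We also allow $\varepsilon=0$, in which case $u\equiv1$. The second equation is equivalent to
$$(r^nu^{p-1}w)'=r^nu^{p-1}(1-z). \tag{2}$$

With $v=w/r$, problem (1) reads
$$y(r)=-a+\int_0^r(sv(s))^\beta ds,\qquad v(r)=\int_0^1t^n\Big[1-e^{y(tr)}-\frac\varepsilon\beta\big(tr\,v(tr)\big)^\kappa\Big]dt .$$
On a short interval this is a contraction for $v$ near $v(0)=(1-e^{-a})/N>0$. So there is a unique solution, and it depends smoothly on $(a,\varepsilon,\beta)$ as long as $v>0$.

Let $T=T(a,\varepsilon)\in(0,\infty]$ be the first positive zero of $w$. On $(0,T)$, (1) gives
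$$w\le\frac{1-e^{-a}}N\,r,\qquad y+a\le\frac{(1-e^{-a})^\beta}{\kappa N^\beta}\,r^\kappa,\qquad \varepsilon w^\kappa\le\beta . \tag{3}$$
By (2), exactly one of the following holds:

- $T<\infty$, $y$ vanishes at some $r_0<T$, and $w'(T)=1-z(T)<0$;
- $T=\infty$ and $y\uparrow0$. In this case we set $r_0=\infty$.

(A negative limit of $y$ would force $w\to\infty$.) Thus (3) yields
$$T^\kappa>\kappa N^\beta\,\frac a{(1-e^{-a})^\beta}. \tag{4}$$
Hence $T\to\infty$ as $a\to\infty$. If $p<2$, then also $T\to\infty$ as $a\to0$, and $T^\kappa>\kappa N^\beta$. Both limits are uniform in $\varepsilon$.

For an increasing solution, $r^nu^{p-1}w$ vanishes at both ends and $z$ is nondecreasing and nonconstant. By (2), $u(0)<1$ and $w>0$ in the interior. Therefore
$$\#(q,R)\ \text{ is the number of roots }a>0\text{ of }\ T(a,\varepsilon)=L,\qquad L:=m^{1/\kappa}R .$$

**Regularity of $T$.** Near a finite $T$, take $w\in[0,\delta]$ as the independent variable. The equations become $dr/dw=1/w'$ and $dy/dw=w^\beta/w'$, with $w'$ given by (1). Their right sides are smooth in $(r,y)$, with derivatives continuous in all variables and parameters. So the set $\{T<\infty\}$ is open, and on it $T$, $T_a$, $T_{aa}$ are continuous in $(a,\varepsilon,\beta)$. Together with continuous dependence on compact intervals, this shows that $T$ is continuous with values in $(0,\infty]$.

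**Linearization.** Let $\eta=\partial_ay$, $\omega=\partial_aw$ and $\rho=r^nu^p$. Then
$$\eta'=\beta w^{\beta-1}\omega,\qquad(\rho\omega)'=-\rho z\eta,\qquad\eta(0)=-1,\quad\omega(0)=0, \tag{5}$$
so $\omega>0$ for small $r>0$. If $T<\infty$, the coefficients are integrable up to $T$, and
$$T_a=-\omega(T)/w'(T). \tag{6}$$

**Small amplitudes.** Put $\lambda=a^{-(2-p)/p}$, $r=\lambda s$, $y=aY$ and $w=a\lambda W$. Then
$$Y_s=W^\beta,\qquad W_s+\frac nsW=\frac{1-e^{aY}}a-\frac{\varepsilon a}\beta W^\kappa,\qquad Y(0)=-1,\quad W(0)=0 .$$
This system is smooth in $a$ up to $a=0$, where $U=-Y$ solves $-\Delta_pU=U$. The first positive zero $\tau(a,\varepsilon)$ of $W$ has the regularity described above, including at $a=0$. We have
$$T=a^{-(2-p)/p}\,\tau(a,\varepsilon),\qquad\tau(0,\varepsilon)=\tau_0\in(0,\infty]. \tag{7}$$

## 3. A family of identities

For $g\in\mathbb R$ define
$$J_g=-\rho\,z^{g-1-\varepsilon}\big[zw\eta+(1-z+gw^\kappa)\omega\big].$$
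By (2), $(\rho z^{g-\varepsilon}w)'=\rho z^{g-\varepsilon}(1-z+gw^\kappa)$. When we differentiate $J_g$ using (5), the terms containing $\eta$ therefore cancel, and
$$J_g'=\rho\,\omega\,w^\beta z^{g-1-\varepsilon}\,Q_g, \tag{8}$$
where $Q_g=(1+\varepsilon-g)(1-z+gw^\kappa)-(\beta-1)z-\kappa gw'$. Substituting (1) gives
$$Q_g=\big(1+\varepsilon-(\beta+2)g\big)(1-z)-(\beta-1)z+\kappa g\,\frac{nw}r+g(1+\varepsilon+p\varepsilon-g)w^\kappa . \tag{9}$$
In particular, $Q_0=1+\varepsilon-(\beta+\varepsilon)z$. Also $J_g(0)=0$, and if $T<\infty$, then (6) gives
$$J_g(T)=\big(\rho z^{g-1-\varepsilon}w'^2\big)(T)\;T_a. \tag{10}$$

**Lemma 4.** *If $T<\infty$ and $\delta Q_0+z^gQ_g>0$ on $(0,T)$ for some $g\in\mathbb R$ and $\delta\ge0$, then $T_a>0$.*

*Proof.* Suppose $\omega$ has a first zero $r_1\in(0,T]$. By (8), $\delta J_0+J_g>0$ at $r_1$. But $\omega'(r_1)\le0$, so $\eta(r_1)\ge0$ by (5), and then $J_0,J_g\le0$ at $r_1$. This contradiction shows that $\omega(T)>0$, and (6) applies. ∎

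**Lemma 5.** *Given $\varepsilon_0>0$ and $\beta_0\ge1$, there is $\bar a$ such that $T<\infty$ and $T_a>0$ for all $a\ge\bar a$, $\varepsilon\in[0,\varepsilon_0]$ and $\beta\in[1,\beta_0]$.*

*Proof.* Below, $o(1)$ refers to $a\to\infty$ and is uniform in $r,\varepsilon,\beta$. Put
$$S=\frac{w^\kappa}\kappa+\frac z{1+p\varepsilon}>0,\qquad\text{so that}\qquad\frac{dS}{dy}=1-\frac{nw}r-p\varepsilon S .$$
Let $\sigma$ be the supremum of $nw/r$ over the region $y\ge-3a/4$. By (3), $r^\kappa\ge a/4$ in that region, $\sigma\le n/N$, and $\varepsilon\sigma=o(1)$. For $y\ge-a/2$, integration gives
$$S\ge(1-\sigma)\int_0^{a/4}e^{-p\varepsilon t}dt\ge\frac{1-\sigma}{p\varepsilon+4/a}.$$
Hence
$$1\le(p\varepsilon+o(1))\,S\qquad\text{where }y\ge-a/2. \tag{11}$$
If $T=\infty$, then $y\to0$ and $\liminf w=0$, so $S\to1/(1+p\varepsilon)$ along a sequence. This contradicts (11) for large $a$. So $T<\infty$.

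Take $g=(1+\varepsilon)\kappa/(\beta+2)\ge2/3$. By (9),
$$Q_g\ge-\beta(1+\varepsilon)+(1+\beta\varepsilon)z+(g^2+\kappa\varepsilon pg)\frac{w^\kappa}\kappa\ \ge\ -\beta(1+\varepsilon).$$
We have $(1+\beta\varepsilon)(1+p\varepsilon)\ge1+\kappa\varepsilon(1+\varepsilon)$. Also $pg\ge1+\varepsilon$, because $\kappa^2>\beta(\beta+2)$. Therefore
$$Q_g\ge-\beta(1+\varepsilon)(1-p\varepsilon S)+\tfrac49S .$$
By (11), for large $a$ we get $Q_g\ge S/3$ wherever $y\ge-a/2$.

Fix $\delta>0$ with $3\delta(\beta+\varepsilon)(1+p\varepsilon)<\beta^{-g}$ throughout the parameter range. For large $a$, the inequality $\delta Q_0+z^gQ_g>0$ holds in each of three regions.

- Where $y\le-a/2$, the left side is at least $\delta-o(1)$.
- Where $y\ge-a/2$ and $Q_0\ge0$, it is at least $z^gS/3$.
- Where $y\ge-a/2$ and $Q_0<0$, we have $z>1/\beta$. Hence $z^gQ_g\ge\beta^{-g}z/(3(1+p\varepsilon))>\delta(\beta+\varepsilon)z>-\delta Q_0$.

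Lemma 4 completes the proof. ∎

**Proof of Theorem 2(a).** Here $\beta\le1$. For $g=(1+\varepsilon)/(\beta+2)$, formula (9) gives $Q_g>0$ on $(0,T)$. So $T_a>0$ wherever $T$ is finite.

At a positive left endpoint of a component of $\{T<\infty\}$, the function $T$ would tend to $\infty$, which is impossible. So $\{T<\infty\}$ is empty or an interval starting at $0$, and $\#\le1$. For $p>2$, existence is known [7, 3].

For $p=2$, Lemma 5 now shows that $T$ is finite for all $a>0$. By (4) and (7), $T$ increases from $\tau_0=R(\lambda_2^{\rm rad})^{1/2}$ to $\infty$. Thus $T=R\sqrt{q-2}$ is solvable exactly when $q>2+\lambda_2^{\rm rad}$. ∎

From now on $p<2$, unless stated otherwise.

## 4. Proof of Theorem 1(a)

By (4), Lemma 5 and the continuity of $T$, the minimum $L_*(\varepsilon)=\min_aT(a,\varepsilon)$ exists. It is finite and continuous on $[0,\infty)$, and $L_*^\kappa>\kappa N^\beta$. Hence
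$$R_*(m)=m^{-1/\kappa}L_*(1/m)$$
is continuous, tends to $\infty$ as $m\to0$, and tends to $0$ as $m\to\infty$.

Since $T\to\infty$ at both ends, we have $\#=0$, $\#\ge1$ or $\#\ge2$ according as $R<R_*(m)$, $R=R_*(m)$ or $R>R_*(m)$. It remains to prove that $R_*$ is strictly decreasing. Then $q_*=p+R_*^{-1}(R)$ has all the stated properties.

We use a sweeping argument in the original variable $t=|x|$; in this section primes denote $d/dt$. For a function $V\ge0$, put
$$Z[V]=1-V'-\frac ntV-\frac1\beta V^\kappa .$$
If $u$ solves the radial equation and $V=(u'/u)^{p-1}$, then $Z[V]=u^m$ and $(\log Z[V])'=mV^\beta$.

Let $m<m_1<m_2$. Take an increasing solution $u$ with exponent $q=p+m$ and radius $R_*(m)$, and its function $V$. For $\lambda>1$ put
$$R_1=R_*(m)/\lambda,\qquad\psi(t)=\lambda^{p-1}V(\lambda t)\quad(0\le t\le R_1).$$
Then $Z[\psi]=1-\lambda^p+\lambda^pu^m(\lambda t)$ and $Z[\psi]'=m\lambda^pu^m(\lambda t)\psi^\beta$. Fix $\lambda$ so close to $1$ that
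$$Z[\psi]>0,\qquad(\log Z[\psi])'\le m_1\psi^\beta\quad\text{on }[0,R_1].$$
Note that $Z[\psi](0)<1$ and $\psi(R_1)=0$.

Suppose $R_*(m_2)>R_1$. Then every shooting solution for $m_2$ gives a function $V_a$ that is positive on $(0,R_1]$. The difference $d_a=V_a-\psi$ satisfies
$$d_a'+\Big(\frac nt+c_a(t)\Big)d_a=Z[\psi]-Z[V_a],\qquad d_a(0)=0, \tag{12}$$
with $c_a$ continuous. The quotient $d_a/t$ is continuous in $(a,t)$, and equals $(Z[\psi](0)-e^{-a})/N$ at $t=0$.

For small $a$, this value is negative. As $a\to\infty$, (3) shows that $Z[V_a]\to0$ uniformly on $[0,R_1]$. By (12), $d_a/t$ is then positive on $[0,R_1]$. So for some $a$ the minimum of $d_a/t$ is $0$. It is attained at some $t_1\in[0,R_1)$, since $d_a(R_1)>0$.

At $t_1$ we have $d_a=0$ and $Z[V_a]=Z[\psi]$. Since $V_a\ge\psi$ and $m_2>m_1$, it follows that $Z[V_a]>Z[\psi]$ for $t>t_1$. Then (12) gives $d_a<0$ for $t>t_1$, a contradiction. Hence $R_*(m_2)\le R_1<R_*(m)$. ∎

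## 5. Proof of Theorem 1(b) and (c)

### 5.1 The Pohozaev function

Put $U=\int_y^0e^{\varepsilon s}ds$, which equals $m(1-u)$ if $\varepsilon>0$, and put $P=u^{p-1}w$. Then
$$U'=-P^\beta,\qquad(r^nP)'=r^nf(U),\qquad f(U):=u^{p-1}(1-z).$$
The function $f$ has the sign of $U$. For $U>0$ let
$$F=\int_0^Uf,\qquad K=\frac{Uf'}f,\qquad M=\frac{Uf}F .$$
Taylor expansion at $U=0$, uniform for bounded $\varepsilon$, gives
$$f=U+O(U^2),\qquad K=1+O(U),\qquad M=2-\tfrac13\big(1+(2p-3)\varepsilon\big)U+O(U^2). \tag{13}$$
Call $\varepsilon\ge0$ *admissible* if $1+(2p-3)\varepsilon\ge0$. For $\varepsilon>0$ this means $p+q\ge3$.

**Lemma 6.** *If $\varepsilon$ is admissible, then $K$ and $M$ are strictly decreasing in $U>0$, and $M\ge K+1$.*

*Proof.* For $\varepsilon=0$ we have $K=U/(e^U-1)$. For $\varepsilon>0$, put $s=1/u>1$, which increases with $U$. Then
$$K=\frac{m(s-1)}{s^m-1}-(p-1)(s-1)=\int_0^1(1-t+ts^m)^{\frac{1-m}m}dt-(p-1)(s-1).$$
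If $m\ge1$, the integral is nonincreasing in $s$. If $m<1$, its derivative is
$$(1-m)\int_0^1t\,\frac{((1-t)s^{-m}+t)^{(1-m)/m}}{1-t+ts^m}\,dt<\frac{1-m}2\le p-1 .$$
So $K$ is strictly decreasing. The claims about $M$ follow from
$$\frac1{M(U)}=\int_0^1\frac{f(tU)}{f(U)}dt=\int_0^1\exp\Big(-\int_t^1K(\xi U)\frac{d\xi}\xi\Big)dt .$$
Indeed, the integrand is strictly increasing in $U$ and is at most $t^{K(U)}$. ∎

Let $\gamma=(N-p)/p$. Then $\kappa\gamma=\beta n-1$, and $N-2\gamma$ has the sign of $p-p_c$. On $(0,r_0)$, where $U>0$, define
$$\Pi=r^N\Big(\frac{P^\kappa}\kappa+F\Big)-\gamma r^nPU,\qquad\theta=\frac{rP^\beta}U,\qquad\varphi=\frac{rf}P,\qquad D=\theta+\beta\varphi-\kappa\gamma .$$
At $r=0$ these functions take the values $0$, $0$, $N$ and $\kappa$. Direct computation gives
$$\Pi'=r^nF\,(N-\gamma M),\qquad r\theta'=\theta D,\qquad r\varphi'=\varphi(N-\varphi-K\theta), \tag{14}$$
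$$D=\frac{\kappa\Pi}{r^nPU}+\beta\varphi\Big(1-\frac pM\Big), \tag{15}$$
$$rD'=\varphi\big(\kappa+(1-\beta K)\theta\big)\quad\text{at every zero of }D. \tag{16}$$
If $r_0<\infty$, then $\Pi(r_0)>0$. These formulas do not require admissibility. They also hold for the limit problem $-\Delta_pU=U$, where $f(U)=U$, $K\equiv1$ and $M\equiv2$.

**Lemma 7.** *If $\varepsilon$ is admissible and $T<\infty$, then $\Pi>0$ and $\theta'>0$ on $(0,r_0)$.*

*Proof.* By Lemma 6, $M$ increases with $r$. So $\Pi'$ can change sign only from positive to negative. Since $\Pi(0)=0<\Pi(r_0)$, we get $\Pi>0$.

Where $M\ge p$, (15) gives $D>0$. The set where $M<p$ is an initial interval, possibly empty, and $\beta K<1$ there by Lemma 6. By (16), $D$ has no first zero in that interval. ∎

**Lemma 8.** *If $p_c\le p<2$ and $\varepsilon$ is admissible, then $T<\infty$ for all $a>0$. If $p_c<p<2$, then $\tau_0<\infty$.*

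*Proof.* In either case, suppose the conclusion fails, so that $U\downarrow0$ on $(0,\infty)$. By (14), $\Pi'>0$. Since $r^nP$ increases,
$$U(r)=\int_r^\infty P^\beta\ge\big(r^nP(r)\big)^\beta\int_r^\infty s^{-\beta n}ds .$$
Thus $\beta n>1$ and $\theta\le\kappa\gamma$. For large $r$ it follows that $r^NF\ge\Pi\ge c>0$, and so $U\ge cr^{-N/2}$. Consequently
$$\theta\varphi^\beta=\frac{r^\kappa f^\beta}U\ge c\,r^{\kappa-N(\beta-1)/2}\ge c,$$
because $p\ge p_c$. So $\varphi$ is bounded away from $0$. Since $M\to2>p$, (15) gives $D\ge c>0$ for large $r$. Then $\theta\to\infty$, a contradiction. ∎

### 5.2 The linearized equation

Let $h=\partial_aU=-u\eta$ and $k=\partial_aP$. Then
$$h(0)>0,\qquad h'=-\beta P^{\beta-1}k,\qquad(r^nk)'=r^nf'(U)h .$$
The functions
$$\mathcal A=r^n\big(Uk-(p-1)Ph\big),\qquad\mathcal B=r^N(P^\beta k+fh)-(N-p)r^nPh$$
vanish at $r=0$ and satisfy
$$\mathcal A'=r^n\big(Uf'-(p-1)f\big)h,\qquad\mathcal B'=p\,r^nfh,\qquad\Big(\frac h{rP^\beta}\Big)'=-\frac{\beta\,\mathcal B}{r^{N+1}P^\kappa}. \tag{17}$$

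**Lemma 9.** *Let $\varepsilon$ be admissible and $T<\infty$. Then $h$ has at most one zero in $(0,T)$. If also $T_a\ge0$, then $\omega>0$ on $(0,T)$ and $e^{-a}<(1+\varepsilon)/(\beta+\varepsilon)$.*

*Proof.* Zeros of $h$ in $(0,T)$ are simple. Suppose $r_1<r_2$ are the first two. Then $k(r_1)>0>k(r_2)$, so
$$\mathcal B(r_1)>0>\mathcal B(r_2).$$
On $(r_1,r_2)\cap(r_0,T)$ we have $fh>0$, so $\mathcal B$ increases there. Hence $r_1<r_0$.

Put $K_1=K(U(r_1))$, $c=(K_1-p+1)/p$ and $\mathcal C=c\mathcal B-\mathcal A$. On $(0,r_0)$,
$$\mathcal C'=r^nfh\,(K_1-K).$$
By Lemma 6, $h$ and $K_1-K$ both change sign from positive to negative at $r_1$. So $\mathcal C>0$ on $(0,\min\{r_0,r_2\}]$.

At a zero of $h$ in $(0,r_0)$ we have $\mathcal C=(c-1/\theta)\mathcal B$. Therefore $c>1/\theta(r_1)>0$. There are two cases.

- If $r_2<r_0$, the same formula gives $c<1/\theta(r_2)$. This contradicts Lemma 7.
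- If $r_2\ge r_0$, then $\mathcal A(r_0)=-(p-1)(r^nPh)(r_0)\ge0$, so $\mathcal B(r_0)>0$. Hence $\mathcal B(r_2)>0$, again a contradiction.

This proves the first claim.

By (5), $(\rho\omega)'=\rho zh/u$. So $\rho\omega$ first strictly increases and then, possibly, strictly decreases. If $T_a\ge0$, then $\omega(T)\ge0$, and so $\omega>0$ on $(0,T)$. By (8) and (10) with $g=0$, the strictly decreasing function $Q_0$ must then be positive at $r=0$. This is the stated bound on $a$. ∎

**Proposition 10.** *Let $\varepsilon_0$ be admissible and let $\bar a>0$. There is $L_1$ such that $T_a<0$ whenever $a\le\bar a$, $0\le\varepsilon\le\varepsilon_0$ and $L_1\le T<\infty$.*

*Proof.* Otherwise there are parameters $(a_j,\varepsilon_j)$ in this range with finite $T_j\to\infty$ and $T_a\ge0$. By Lemma 9, the $a_j$ are bounded away from $0$. A subsequence converges to some $(a,\varepsilon)$ with $a>0$ and $T(a,\varepsilon)=\infty$. By Lemmas 7 and 9 and continuous dependence, the limit solution satisfies
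$$\Pi\ge0,\qquad\omega\ge0\qquad\text{on }(0,\infty).$$

Lemma 8 forces $p<p_c$. By (13) and (14), $\Pi'\le-c\,r^nU^2$ for large $r$. Since $\Pi\ge0$, we get $\int_0^\infty r^nU^2<\infty$. Integrating $(r^nPU)'=r^n(Uf-P^\kappa)$ then gives
$$\int_0^\infty r^nP^\kappa\,dr<\infty. \tag{18}$$

By (5), $\eta$ is nondecreasing. If $\eta$ were positive somewhere, then $(\rho\omega)'\le-c\,r^n$ for large $r$, contradicting $\omega\ge0$. Thus $h\ge0$, and (17) gives $\mathcal B\ge c>0$ on $[1,\infty)$. Integrating the last identity in (17), and using $h\ge0$ again, we obtain
$$\int_1^\infty r^{-N-1}P^{-\kappa}\,dr<\infty. \tag{19}$$
By the Cauchy–Schwarz inequality, (18) and (19) imply $\int_1^\infty dr/r<\infty$, which is false. ∎

### 5.3 Conclusion

**Proof of Theorem 1(b).** Take $\varepsilon_0=1/(q_0-p)$, then $\bar a$ from Lemma 5, and then $L_1$ from Proposition 10. Let $\varepsilon\le\varepsilon_0$, and let $L$ exceed both $L_1$ and $\max_{[0,\varepsilon_0]}L_*$.

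The equation $T=L$ has at least two roots, since $L>L_*(\varepsilon)$. By Lemma 5, at most one root lies in $[\bar a,\infty)$. Every root in $(0,\bar a]$ has $T_a<0$, and the next root to its right must have $T_a\ge0$. So at most one root lies in $(0,\bar a]$. Since $L^\kappa=(q-p)R^{p'}$, the result follows. ∎

**Proof of Theorem 1(c).** Take $\varepsilon_0=1$ above. Then $v_q(0)=e^{-a_q/m}$ with $a_q\le\bar a$, so $1-v_q(0)\sim a_q/q$.

The energy $P^\kappa/\kappa+F(U)$ is nonincreasing on $[0,T]$, and $F(U)=\int_0^ye^{p\varepsilon s}(e^s-1)\,ds$. Hence $\int_0^{y(T)}(e^s-1)\,ds\le a_q$. So $y$ is uniformly bounded, and $\|v_q-1\|_\infty=O(1/q)$.

We have $T(a_q,1/m)=m^{1/\kappa}R\to\infty$. Thus any positive limit point $a$ of $a_q$ satisfies $T(a,0)=\infty$. If $p\ge p_c$, Lemma 8 therefore gives $a_q\to0$. If $p>p_c$, then $\tau_0<\infty$, and (7) gives
$$a_q\sim(\tau_0/R)^{p/(2-p)}\,m^{-(p-1)/(2-p)}.$$

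If $p<p_c$, then (13) and (14) show that $\Pi<0$ on $(0,r_0)$ for all small $a$, uniformly in $\varepsilon\le1$. For such $a$ we have $T=\infty$. So $a_q$ stays bounded away from $0$. ∎

## 6. Proof of Theorem 2(b)

Let $3/2\le p\le2$. By (4), solutions exist only if $\varepsilon\le\varepsilon_0:=\max\{R^2,R^3\}$. We show that, for $p<2$ close to $2$ and all $\varepsilon\in[0,\varepsilon_0]$, the function $T(\cdot,\varepsilon)$ is finite, first strictly decreasing and then strictly increasing. The claim then follows from Section 4.

First let $p=2$ and $g=(1+\varepsilon)/3$. Then $T=\tau$ and $Q_g=2gnw/r+O(w^2)$. As $a\to0$, both $w/a$ and $\omega$ converge to the function $W$ of the limit problem. Integrate (8), use (10), divide by $a^2$ and let $a\to0$. Since $n\ge1$, we obtain
$$\tau_0^n\,W'(\tau_0)^2\,\partial_a\tau(0,\varepsilon)=2gn\int_0^{\tau_0}s^{n-1}W^3\,ds>0 .$$

By continuity and compactness, there is $a_0>0$ such that $\tau<\infty$ and $\partial_a(a\,\partial_a\log\tau)>0$ for $a\in[0,a_0]$, $\varepsilon\in[0,\varepsilon_0]$ and $p$ close to $2$. By (7), the function
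$$\frac{aT_a}T=-\frac{2-p}p+a\,\partial_a\log\tau$$
is then strictly increasing on $(0,a_0]$. For $p<2$ it is negative near $a=0$.

On $[\bar a,\infty)$, Lemma 5 with $\beta_0=2$ gives $T<\infty$ and $T_a>0$. On the compact set $[a_0,\bar a]\times[0,\varepsilon_0]$, the same holds at $p=2$ by the proof of Theorem 2(a), and hence for $p$ close to $2$. So $T_a$ has exactly one zero, where it changes sign from negative to positive. ∎

## 7. Proof of Theorem 3

Fix $q$ as in the theorem and let $\varepsilon=1/(q-p)$. We use the rescaled variable $s$ of Section 2, which includes the case $a=0$. The functions $\theta$, $\varphi$ and $D$ are unchanged by this rescaling. Zeros of $D$ are always taken in the interval where $U>0$.

**Step 1: the first zero of $D$ is simple.** For $(p,a)=(p_c,0)$, (14) gives $\Pi\equiv0$. So $U$ never vanishes, and $\theta/\kappa+\varphi/2=\gamma=N/2$. By (15), $D$ is a positive constant times $\varphi$. By (14), $\theta$ therefore increases to $\kappa N/2>N$. Moreover, $\kappa+(1-\beta)N=-\kappa<0$ at $p=p_c$.

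By continuous dependence and (13), there are $a_0,\delta>0$ such that the following holds for $0\le a\le a_0$ and $p_c\le p\le p_c+\delta$:

- $D>0$ up to a point where $\theta>N$;
- $\kappa+(1-\beta K)N<0$ wherever $U>0$.

At a first zero of $D$ we thus have $\theta>N$, and $D'<0$ by (16).

Since $p_c+q<3$, (13) allows us to shrink $a_0$ so that, for $p=p_c$ and $a=a_0$, we have $M>2$ wherever $U>0$.

**Step 2: $D$ has a zero for $(p,a)=(p_c,a_0)$.** Here $\Pi'<0$. So $U$ never vanishes, and $\gamma r^nPU\ge-\Pi\ge c>0$ for large $r$.

If $D$ had no zero, then $\theta=-rU'/U\ge\theta_1>N$ for large $r$, so $U=O(r^{-\theta_1})$. Then $r^nP=\int_0^rt^nf(U(t))\,dt$ would be bounded, and $r^nPU\to0$. This is a contradiction.

By Step 1, the first zero of $D$ persists for $a=a_0$ and $p$ slightly larger than $p_c$. Fix such a $p$.

**Step 3: $T(a_1)=\infty$ for some $a_1\in(0,a_0]$.** Suppose not. By Lemma 8, $\tau_0<\infty$, so $U$ has a simple first zero $s_0(a)$ for every $a\in[0,a_0]$. Let
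$$\mathcal O=\{a\in[0,a_0]:D\text{ vanishes somewhere in }(0,s_0(a))\}.$$
This set is relatively open by Step 1. It is also closed, because $D=\kappa$ at $s=0$, while $D\ge\theta-\kappa\gamma\to\infty$ as $s\uparrow s_0(a)$, locally uniformly in $a$.

By Step 2, $a_0\in\mathcal O$. For $a=0$ we have $\Pi>0$ and $M=2>p$, so $0\notin\mathcal O$ by (15). This contradicts the connectedness of $[0,a_0]$.

**Step 4: counting.** The function $T$ is finite for small $a$, by (7) and Lemma 8, and for large $a$, by Lemma 5. It tends to $\infty$ as $a\to0$, as $a\to a_1$ and as $a\to\infty$. So for every large $L$, the equation $T=L$ has at least two roots in $(0,a_1)$ and at least two in $(a_1,\infty)$. ∎
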